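\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\title[Cosmological time versus cosmic censorship]{Cosmological time versus cosmic censorship: Flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines which maximal globally hyperbolic flat spacetimes with compact Cauchy hypersurfaces can be extended. In every dimension $n+1\geq3$, such a spacetime has a continuous extension if and only if it has an analytic one, and this happens exactly when it contains a wedge of Misner type. Over a hyperbolic surface such wedges are exceptional. In higher dimensions they need not be. For every $n\geq3$ there are closed hyperbolic $n$-manifolds over which an open set of flat spacetimes is extendible. In dimension $3+1$, the extendible spacetimes can fill a proportion of the moduli space arbitrarily close to $1$. Strong cosmic censorship therefore fails within the flat class, for spacetimes without Killing fields.
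\end{abstract}

\maketitle

\section{Introduction}

The strong cosmic censorship conjecture asserts that the maximal globally hyperbolic development of generic initial data for the Einstein equations cannot be extended. For compact Cauchy hypersurfaces it is open, and most positive results assume symmetries, see \cite{survey,CR}. Spacetimes of constant curvature offer a test of a different kind. They usually have no Killing field, and their singularities can be very complicated, but they depend on finitely many parameters. Andersson, Barbot, B\'eguin and Zeghib \cite{ABBZ} single them out as a class in which the cosmic censorship problem might be understood completely.

The flat case has been studied in dimension $2+1$. Mess \cite{mess} encoded the flat spacetimes over a hyperbolic surface by measured laminations. He showed that an isolated leaf gives a flat extension, and that there is none otherwise. Generic laminations have no isolated leaf, so censorship holds there, see \cite[N.5.2]{notes}. In higher dimensions the flat spacetimes were classified by Bonsante \cite{bonsante} and Barbot \cite{barbot}. Ishibashi, Koike, Siino and Kojima \cite{IKSK} showed that the Lorentz cone over a closed hyperbolic manifold has no analytic extension obtained by extending the group action. In the other direction, the Misner spacetimes over tori are extendible, but they have Killing fields. These results suggest that a hyperbolic Cauchy hypersurface should rule out extensions generically.

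The purpose of this paper is to give a criterion for extendibility which is valid in all dimensions and for merely continuous extensions, and to deduce that this suggestion is false from dimension $3+1$ on. The proof of the criterion rests on the estimate of \cite{ABBZ} for the mean curvature of the levels of the cosmological time. That estimate was designed to produce barriers for hypersurfaces of constant mean curvature (CMC). It turns out to have exactly the strength needed to control Cauchy horizons.

We write MGHC for maximal globally hyperbolic with compact Cauchy hypersurfaces. A \emph{$C^0$-extension} of a spacetime $M$ is an isometric embedding of $M$ as a proper open subset of a connected manifold with a continuous Lorentzian metric. It is a \emph{flat extension} if the ambient metric is smooth and flat, hence analytic. A timelike complete globally hyperbolic spacetime has no $C^0$-extension \cite{GLS}. After reversing time if necessary, we may therefore assume that our flat MGHC spacetime is past incomplete. It is then future complete, and is the quotient $\Gamma\backslash D$ of a convex domain $D\subset\RR^{n,1}$, see \S\ref{s.domains}.

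By \emph{null coordinates} on $\RR^{n,1}$ we mean affine coordinates $(v,w,z)\in\RR\times\RR\times\RR^{n-1}$ in which the metric is $-dv\,dw+|dz|^2$, with $v,w$ increasing to the future. Put $Q=\{v>0,\ w>0\}\subset\RR^2$. We say that $D$ \emph{has an edge} if, in some null coordinates and for some ball $B\subset\RR^{n-1}$,
\[
Q\times B\subset D\subset Q\times\RR^{n-1}.
\]

\subsection{Statement of results}

The first result is the criterion.

\begin{theo}\label{t.criterion}
Let $M=\Gamma\backslash D$ be a past incomplete flat MGHC spacetime of dimension $n+1\geq3$. The following are equivalent.
\begin{enumerate}
\item $M$ has a $C^0$-extension.
\item $M$ has a flat extension.
\item $\partial D$ contains a non-empty open subset of a null hyperplane.
\item $D$ has an edge.
\end{enumerate}
\end{theo}

We then simply call $M$ \emph{extendible}. Now let $\Sigma=\Gamma\backslash\HH^n$ be a closed hyperbolic manifold. Each class $c\in H^1(\Gamma,\RR^{n,1})$ defines a future complete flat MGHC spacetime $M_c$ with Cauchy hypersurface $\Sigma$. For $n\geq3$ there are no others, by \cite{barbot} and Mostow rigidity. Let $\cE(\Sigma)$ be the set of $c$ for which $M_c$ is extendible. For $\gamma\in\Gamma\setminus\{1\}$, let $K_\gamma$ be the subspace of classes whose restriction to $\la\gamma\ra$ vanishes.

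\begin{theo}\label{t.cones}
One has $\cE(\Sigma)=\bigcup_{\gamma\neq1}\cE_\gamma$, where $\cE_\gamma$ is a convex cone, possibly empty, which is open in $K_\gamma$. In particular, $\cE(\Sigma)$ either has measure zero or has non-empty interior. If $1$ is not an eigenvalue of $\gamma$, then $\cE_\gamma$ is open in $H^1(\Gamma,\RR^{n,1})$.
\end{theo}

For $n=2$ every orientation preserving $\gamma$ has the eigenvalue $1$. For $n=3$, the holonomy around a closed geodesic is usually a non-trivial rotation, and then $\gamma$ does not have this eigenvalue. This is the source of the difference between the two cases.

We call $\Sigma$ \emph{filled} if it contains finitely many closed immersed totally geodesic hypersurfaces such that every complete geodesic crosses one of them transversally. Arithmetic manifolds of simplest type are filled, and so are the finite covers of compact reflection orbifolds. We give $H^1(\Gamma,\RR^{n,1})$ the $L^2$ norm of harmonic representatives, which generalizes the Weil--Petersson norm. Since $\cE(\Sigma)$ is a cone, its size is measured by its trace on the unit sphere.

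\begin{theo}\label{t.main}
Let $\Sigma$ be a filled closed hyperbolic manifold of dimension $n\geq3$.
\begin{enumerate}
\item If $n$ is odd or $\Sigma$ is non-orientable, there is a finite cover $\Sigma'$ of $\Sigma$ such that $\cE(\Sigma')$ has non-empty interior.
\item If $n$ is odd, there are finite covers $\Sigma_d$ of $\Sigma$ such that the proportion of the unit sphere of $H^1(\pi_1\Sigma_d,\RR^{n,1})$ contained in the interior of $\cE(\Sigma_d)$ tends to $1$ as $d\to\infty$.
\end{enumerate}
Manifolds as in \textup{(1)} exist for every $n\geq3$.
\end{theo}

\begin{remark}
Theorem \ref{t.main} concerns genericity among flat spacetimes. It does not contradict the conjecture for the full vacuum equations, where flat data are themselves exceptional and the horizons found here should be unstable. We do not decide whether $\cE(\Sigma)$ can have interior points when $\Sigma$ is orientable of even dimension $n\geq4$, and we do not treat non-zero constant curvature.
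\end{remark}

\subsection*{Overview of the paper}

Section \ref{s.domains} recalls the facts we need on regular domains, and shows that an edge gives a flat extension. In section \ref{s.continuous} we prove that a continuous extension forces $\Gamma$ to have a wandering point on $\partial D$. Section \ref{s.levels} is the central part of the proof of Theorem \ref{t.criterion}: the mean curvature estimate shows that $\partial D$ is flat near such a point. Theorem \ref{t.cones} is proved in section \ref{s.hyperbolic}. In section \ref{s.bending} we turn any closed geodesic of a filled manifold into an edge over a finite cover. Section \ref{s.proof} contains the proof of Theorem \ref{t.main}.

\section{Flat regular domains}\label{s.domains}

A \emph{regular domain} is a non-empty open set $D\subset\RR^{n,1}$ which is the intersection of the open futures of a family of null hyperplanes, not all parallel. It is convex and contains the chronological future of each point of $\overline D$. Every point of $\partial D$ lies on a null support hyperplane. Since $D$ lies in a wedge $Q\times\RR^{n-1}$, the set $I^-(y)\cap D$ is bounded for every $y$.

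Every past incomplete flat MGHC spacetime is a quotient $M=\Gamma\backslash D$ of a regular domain by a group of time orientation preserving isometries acting freely and properly discontinuously, see \cite{barbot} and \cite[\S2]{ABBZ}. We fix such an $M$ until the end of section \ref{s.levels}.

\subsection{Cosmological time}

The cosmological time $\tau(y)$ of $y\in D$ is the largest Lorentzian distance from a point of $\overline D$ to $y$. We use the following facts from \cite[\S4]{bonsante} and \cite{ABBZ}.

The largest distance is attained at a unique point $r(y)\in\partial D$. The function $\tau$ is locally $C^{1,1}$ and tends to $0$ at $\partial D$. The vector $u(y)=(y-r(y))/\tau(y)$ is the future unit normal to the level of $\tau$ through $y$. It equals $-\nabla\tau$, and
\begin{equation}\label{e.support}
\la x-r(y),u(y)\ra\leq0\qquad\text{for all }x\in\overline D .
\end{equation}
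The levels $S_a=\tau^{-1}(a)$ project to compact Cauchy hypersurfaces of $M$. Finally, one of the two mean curvature bounds in \cite[Theorem 1.1]{ABBZ} reads
\begin{equation}\label{e.barrier}
\dv u\geq 1/\tau\qquad\text{almost everywhere.}
\end{equation}

\subsection{Edges}

\begin{defi}
A point of $\partial D$ is \emph{wandering} if it has an open neighborhood $U$ in $\RR^{n,1}$ such that $U\cap D$ projects injectively to $M$.
\end{defi}

\begin{lemma}\label{l.glue}
If $\partial D$ has a wandering point, then $M$ has a flat extension.
\end{lemma}

\begin{proof}
Take $U$ to be a ball, and glue it to $M$ along $U\cap D$. We only need to check that the result is Hausdorff, that is, to separate a point of $U\cap\partial D$ from a point of $M$. This is possible because $\tau$ tends to $0$ at the first point and is positive at the second.
\end{proof}

Suppose that $D$ has an edge. Let $E=\{v=w=0\}$, and let $C$ be the interior in $E$ of $\overline D\cap E$. Then $C$ is convex and $Q\times C\subset D\subset Q\times\RR^{n-1}$. On $Q\times C$ we therefore have $\tau=\sqrt{vw}$ and $r(v,w,z)=(0,0,z)$. In particular, $S_1\cap(Q\times C)$ is the Riemannian product $\RR\times C$.

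\begin{lemma}\label{l.stab}
If $g\in\Gamma$ and $g(Q\times C)$ meets $Q\times C$, then $g$ preserves $E$ and $Q\times C$.
\end{lemma}

\begin{proof}
The map $r$ is equivariant, so $g$ sends a point of $C$ to a point of $C$. At any point of $C$, the intersection of all support hyperplanes of $D$ is $E$. Hence $gE=E$. Since $g$ preserves $D$ and the time orientation, it preserves $Q\times C$.
\end{proof}

\begin{prop}\label{p.edge-wandering}
If $D$ has an edge, then $\partial D$ has a wandering point.
\end{prop}

\begin{proof}
As $\Gamma\backslash S_1$ is compact, there is $\epsilon>0$ such that every $g\neq1$ moves every point of $S_1$ by at least $\epsilon$, for the path metric of $S_1$. Choose $z_0\in C$, decrease $\epsilon$ so that the ball $B(z_0,\epsilon)$ lies in $C$, and put
\[
U=\{|v|<1,\ w>0,\ |\log w|<\epsilon/4,\ |z-z_0|<\epsilon/4\}.
\]
Then $U\cap D\subset Q\times C$. Suppose that $y=(v,w,z)$ and $gy$ both lie in $U\cap D$. By Lemma \ref{l.stab}, $g$ is the product of a linear isometry $g'$ of $Q$ and an isometry $g''$ of $C$. We have $|g''z-z|<\epsilon/2$. Either $g'$ is a boost, and then its parameter is less than $\epsilon/2$ in absolute value, or it is a reflection, and then it fixes a point of the hyperbola $vw=1$. In both cases $g$ moves some point of $S_1$ by less than $\epsilon$. So $g=1$.
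\end{proof}

\section{From continuous extensions to the past horizon}\label{s.continuous}

\begin{prop}\label{p.continuous}
If $M$ has a $C^0$-extension, then $\partial D$ has a wandering point.
\end{prop}

We start from the known local structure of continuous extensions. In any $C^0$-extension $M'$, some timelike curve leaves $M$ \cite{Sb1}. It cannot do so towards the future, because $M$ is globally hyperbolic and future timelike complete \cite{GLS}. By the time reverse of \cite[Proposition 2.2]{Sb2}, there is then a chart of $M'$ onto a box centered at $0$, with coordinates $(x_0,\bar x)$, having the following properties.
\begin{itemize}
\item[--] The metric is as close to the Minkowski metric as we wish.
\item[--] There is a Lipschitz graph $G=\{x_0=h(\bar x)\}$ through $0$, which is achronal in the box and disjoint from $M$.
\item[--] The part $O=\{x_0>h(\bar x)\}$ of the box lies in $M$, and $\partial_0$ is future directed there.
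\end{itemize}
We arrange that future timelike vectors $\zeta$ satisfy $|\bar\zeta|<2\zeta_0$, and that non-zero vectors with $\zeta_0\geq2|\bar\zeta|$ are timelike. By achronality of $G$, a future timelike curve of the box which starts in $O$ stays in $O$.

Since $O$ is contractible, it lifts to an open isometric embedding $j:O\to D$, and $j(O)$ projects injectively to $M$. We write $\ll$ for the chronological relation, in the box or in $\RR^{n,1}$ according to the context. For $y\ll q$ in $O$, let $\Delta(y,q)=\{x: y\ll x\ll q\}\subset O$. The next lemma is the homotopy argument of \cite{Sb1}.

\begin{lemma}\label{l.diamond}
If $\Delta(y,q)$ is relatively compact in the box, then $I^+(jy)\cap I^-(jq)\subset j(\Delta(y,q))$.
\end{lemma}

\begin{proof}
The set $\Delta=\Delta(y,q)$ lies in a compact causal diamond of $M$. Its closure therefore misses $G$, and is a compact subset of $O$. Let $c_0$ be the image under $j$ of a timelike curve from $y$ to $q$ in $O$. Let $c_1$ be any timelike curve from $jy$ to $jq$ in $\RR^{n,1}$. Parametrize both by a linear time function. The curves $c_s=(1-s)c_0+sc_1$ are timelike. The set of $s\in[0,1]$ with $c_s\subset j(O)$ is open. It is also closed, because such a curve lies in the compact set $j(\overline\Delta)\subset j(O)$. Thus $c_1\subset j(O)$, and the interior points of $c_1$ lie in $j(\Delta)$.
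\end{proof}

\begin{proof}[Proof of Proposition \ref{p.continuous}]
Fix $s>0$ such that $\{|x_0|\leq10s,\ |\bar x|\leq20s\}$ lies in the box. Put $\sigma(t)=(t,0)$, $q=\sigma(s)$ and $q'=\sigma(10s)$. As $t\downarrow0$, the timelike curve $j\sigma(t)$ stays in the bounded set $I^-(jq)\cap D$, so it converges to a point $e$. This point lies in $\partial D$, because $\sigma(t)$ has no limit in $M$. It suffices to show that $j(O)$ contains all points of $D$ close to $e$.

Suppose on the contrary that $y_k\in D\setminus j(O)$ and $y_k\to e$. For large $k$, the segment from $jq$ to $y_k$ is past directed, timelike, and contained in $D$. Let $y_k'$ be its first point outside $j(O)$. The part before $y_k'$ is the image of a past directed timelike curve in $O$ starting at $q$.

If this curve stayed in $\{x_0>-s\}$, it would have an endpoint in $O\cup G$. That endpoint would be the projection of $y_k'$, so it would lie in $M$, hence in $O$. This would give $y_k'\in j(O)$. Therefore the curve contains a point $p_k\in O$ with $x_0(p_k)=-s$ and $|\bar p_k|\leq4s$, and $y_k\ll jp_k$.

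Pass to a subsequence with $p_k\to p\in O\cup G$. The points $p'=p+\frac s3\partial_0$ and $p''=p+\frac{2s}3\partial_0$ lie in $O$, and $p_k\ll p'$ for large $k$. Thus $y_k\ll jp'\ll jp''$. In the limit $e\ll jp''$, so that $j\sigma(t)\ll jp''$ for small $t>0$. Moreover $p''\ll q'$ along a straight segment. Lemma \ref{l.diamond} now gives $p''\in\Delta(\sigma(t),q')$. This is impossible, since $x_0(p'')=-s/3<t$.
\end{proof}

\section{Cosmological levels near the horizon, Proof of Theorem \ref{t.criterion}}\label{s.levels}

Consider the locally Lipschitz vector field $X=u/\tau$. Since $d\tau(u)=1$, the estimate \eqref{e.barrier} says precisely that
\[
\dv X=\frac{\dv u}{\tau}-\frac1{\tau^2}\geq0 .
\]
The flux of $X$ through $\Gamma\backslash S_a$ is $m(a)=\Vol(\Gamma\backslash S_a)/a$. Hence, for $0<a<a_0$,
\begin{equation}\label{e.flux}
\int_{\Gamma\backslash\{a<\tau<a_0\}}\dv X=m(a_0)-m(a).
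\end{equation}

\begin{prop}\label{p.flat}
Near a wandering point, $\partial D$ coincides with a null hyperplane.
\end{prop}

\begin{proof}
Use standard coordinates $(t,x)\in\RR\times\RR^n$. Then $\partial D$ is the graph of a convex function $f_0$, and $S_a$ is the graph of a $C^1$ function $f_a$ with $f_0<f_a\leq f_0+a$. Choose a ball $\Omega\subset\RR^n$ around the projection of the wandering point, and $a_0>0$, such that $\{x\in\Omega,\ 0<\tau\leq a_0\}$ projects injectively to $M$.

Let $\psi\in C_c^\infty(\Omega)$ with $0\leq\psi\leq1$, and view it as a function on $D$ independent of $t$. Put $R=\{a<\tau<a_0\}\subset D$. The divergence theorem for $\psi X$ gives
\[
-\int_R d\psi(X)=\int_R\psi\dv X+\frac1a\int_{S_a}\psi-\frac1{a_0}\int_{S_{a_0}}\psi .
\]
By injectivity and the sign of $\dv X$, the first term on the right is at most \eqref{e.flux}. The second is at most $m(a)$. So the left hand side is at most $m(a_0)$.

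We now compute the left hand side in the coordinates $(\tau,x)$. We have $u=u^0(1,\nabla f_\tau)$ with $u^0=\partial_t\tau$, so the volume form is $d\tau\,dx/u^0$. After an integration by parts in $x$, the inequality becomes
\[
\int_a^{a_0}\Big(\int_\Omega f_\tau\,\Delta\psi\,dx\Big)\frac{d\tau}\tau\leq m(a_0).
\]
The inner integral tends to $\int f_0\Delta\psi$ as $\tau\to0$, while $\int d\tau/\tau$ diverges. Letting $a\to0$, we find $\int f_0\Delta\psi\leq0$.

Thus the convex function $f_0$ is superharmonic on $\Omega$. Its Hessian is a non-negative matrix of measures with zero trace, so $f_0$ is affine on $\Omega$. Its graph there lies in a unique support hyperplane, which must be null.
\end{proof}

\begin{prop}\label{p.blowup}
If $\partial D$ contains a non-empty open subset of a null hyperplane, then $D$ has an edge.
\end{prop}

\begin{proof}
Choose null coordinates such that $\partial D$ contains a neighborhood of $0$ in $\{v=0\}$. Then $Q\times B\subset D\subset\{v>0\}$ for a ball $B$ centered at $0$. There is a null support hyperplane not parallel to $\{v=0\}$. Hence $D\subset\{\ell>0\}$ for an affine function of the form
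\[
\ell=w+2\,p\cdot z+|p|^2v+b .
\]
We apply the boosts $\beta_s(v,w,z)=(e^sv,e^{-s}w,z)$. They satisfy
\begin{equation}\label{e.sandwich}
Q\times B\subset\beta_sD\subset\{v>0,\ \ell_s>0\},\qquad
\ell_s=e^{-s}\ell\circ\beta_s^{-1}\xrightarrow[s\to\infty]{}w .
\end{equation}

Let $y_s=\beta_s^{-1}(1,1,0)$, which we regard both as a point of $D$ and as a unit timelike vector. Since $0\in\overline D$, we have $\tau(y_s)\geq1$. The functions $(v,\ell,z+vp)$ are null coordinates, so $\tau\leq\sqrt{v\ell}$. Hence $\tau(y_s)\leq2$ for large $s$. Taking $x=0$ in \eqref{e.support} gives $-\la y_s,u(y_s)\ra\leq\tau(y_s)\leq2$.

The group $\Gamma$ acts cocompactly on $\{1\leq\tau\leq2\}$. So for large integers $k$ there are $g_k\in\Gamma$ such that the points $g_ky_k$ stay in a compact subset of $D$. The vectors $u(g_ky_k)$ are then bounded. By the last inequality, the isometries $h_k=g_k\beta_k^{-1}$ keep both the point $(1,1,0)$ and the vector $(1,1,0)$ in a bounded set. A subsequence therefore converges to an isometry $h$. Now $h_k^{-1}D=\beta_kD$. Passing to the limit in \eqref{e.sandwich}, and using that $D$ is open, we obtain
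\[
Q\times B\subset h^{-1}D\subset Q\times\RR^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.criterion}]
Propositions \ref{p.continuous} and \ref{p.flat} give (1)$\Rightarrow$(3). Proposition \ref{p.blowup} is (3)$\Rightarrow$(4). Proposition \ref{p.edge-wandering} and Lemma \ref{l.glue} give (4)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{coro}
If $\Vol(\Gamma\backslash S_a)=o(a)$ as $a\to0$, then $M$ has no $C^0$-extension. This applies to the Lorentz cone over any closed hyperbolic manifold of dimension $n\geq2$.
\end{coro}

\begin{proof}
Suppose that $D$ has an edge, and let $U$ be as in the proof of Proposition \ref{p.edge-wandering}. For small $a$, the volume of $U\cap S_a$ is a fixed positive multiple of $a$, and this set injects into $M$. For the cone, the volume of $\Gamma\backslash S_a$ is proportional to $a^n$.
\end{proof}

\begin{remark}
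The hypothesis can be read off the CMC foliation. By \cite[Theorem 1.2]{ABBZ}, the leaf with mean curvature $|H|=1/t$ lies to the future of $\Gamma\backslash S_{t/n}$. The divergence theorem for the unit normal of the foliation shows that the leaf has the larger volume of the two. So $M$ is inextendible whenever $|H|$ times the volume of the leaf tends to $0$ at the singularity.
\end{remark}

\section{Hyperbolic Cauchy hypersurfaces, Proof of Theorem \ref{t.cones}}\label{s.hyperbolic}

From now on $\Gamma\subset O^+(n,1)$ is a torsion-free cocompact lattice, and $\HH^n\subset\RR^{n,1}$ is the future unit hyperboloid. A cocycle $c:\Gamma\to\RR^{n,1}$ defines the affine action $g_cx=gx+c(g)$.

\subsection{The support function}

We recall the description of $M_c$ by a function on the light cone, compare \cite{barbot,BoF,BaF}. For $u\in\HH^n$, let $|x|_u^2=\la x,x\ra+2\la x,u\ra^2$. These Euclidean norms define a metric on the flat bundle over $\Sigma$ with fiber $\RR^{n,1}$. The class of $c$ is represented by a closed form $\omega=dF$, where $F:\HH^n\to\RR^{n,1}$ satisfies $F(gu)=g_cF(u)$. The norm of a class is the least $L^2(\Sigma)$ norm of such a form. It is attained by the harmonic representative.

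Let $\xi$ be a future null vector, and let $u_t$ be the unit speed geodesic ray from a base point $o$ towards $\xi$. Then $|\xi|_{u_t}=e^{-t}|\xi|_o$, and $|\omega|$ is bounded. So the limit
\[
\varphi_c(\xi)=\lim_{t\to\infty}\la F(u_t),\xi\ra
\]
exists, locally uniformly in $\xi$, and does not depend on $o$ or $F$. It satisfies
\begin{equation}\label{e.phi}
|\varphi_c(\xi)-\la F(o),\xi\ra|\leq|\xi|_o\int_0^\infty e^{-t}|\omega|(u_t)\,dt .
\end{equation}
The function $\varphi_c$ is continuous and homogeneous of degree one in $\xi$, and linear in $c$. Moreover $\varphi_c(g\xi)=\varphi_c(\xi)+\la c(g),g\xi\ra$. Consequently
\[
D_c=\{x:\ \la x,\xi\ra<\varphi_c(\xi)\text{ for all future null }\xi\}
\]
is a regular domain invariant under the affine action. By \cite[\S5]{bonsante} it is the only one, and its quotient is the MGHC spacetime $M_c$. Moving the origin to $p$ changes $c$ by a coboundary and replaces $\varphi_c$ by $\varphi_c-\la p,\cdot\ra$.

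\subsection{Edges and closed geodesics}

Let $\gamma\in\Gamma\setminus\{1\}$, with axis $A\subset\HH^n$ and null eigenvectors $\xi^\pm$. Write $\xi_\perp$ for the component of $\xi$ orthogonal to $\xi^\pm$. Let $Z_\gamma$ be the set of future null vectors with $|\xi_\perp|=1$. It is a copy of $\partial\HH^n\setminus\partial A$, on which $\la\gamma\ra$ acts cocompactly. If $\gamma_cp=p$, the function $\varphi_c-\la p,\cdot\ra$ is $\gamma$-invariant.

\begin{defi}
The set $\cE_\gamma$ consists of the classes of the cocycles $c$ for which $\gamma_c$ has a fixed point $p$ with $\varphi_c-\la p,\cdot\ra>0$ on $Z_\gamma$.
\end{defi}

\begin{prop}\label{p.closed}
The domain $D_c$ has an edge if and only if $c\in\cE_\gamma$ for some $\gamma\neq1$.
\end{prop}

\begin{proof}
Suppose that $D_c$ has an edge, and let $C$ be as in \S\ref{s.domains}. The set $S_1\cap(Q\times C)=\RR\times C$ has infinite volume, so it does not inject into $M_c$. By Lemma \ref{l.stab}, some $\gamma_c$ with $\gamma\neq1$ preserves $Q\times C$. Then $\gamma$ preserves the timelike plane orthogonal to $E$, so this plane contains the axis of $\gamma$.

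The inequalities $\la x,\xi\ra\leq\varphi_c(\xi)$ show that $C$ is bounded. Its barycenter $p\in C$ is fixed by $\gamma_c$. If $C$ contains the ball of radius $\rho$ around $p$, the same inequalities give $\varphi_c(\xi)-\la p,\xi\ra\geq\rho|\xi_\perp|$. So $c\in\cE_\gamma$.

Conversely, let $c\in\cE_\gamma$, and move the origin to $p$. Invariance and homogeneity give $\varphi_c(\xi^\pm)=0$. By cocompactness, $\varphi_c(\xi)\geq\rho|\xi_\perp|$ for some $\rho>0$. Take null coordinates whose $(v,w)$-plane is spanned by $\xi^\pm$. Then these two properties give
\[
Q\times B(0,\rho)\subset D_c\subset Q\times\RR^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cones}]
The equality $\cE(\Sigma)=\bigcup\cE_\gamma$ follows from Theorem \ref{t.criterion} and Proposition \ref{p.closed}. The subspace $K_\gamma$ is defined by the condition that $\gamma_c$ has a fixed point. The pairs $(c,p)$ with $\gamma_cp=p$ form a finite dimensional vector space, which maps linearly onto $K_\gamma$. In this space, the condition $\varphi_c-\la p,\cdot\ra>0$ defines a convex cone. The cone is open, since the condition need only be tested on a compact subset of $Z_\gamma$. Its image $\cE_\gamma$ is therefore a convex cone open in $K_\gamma$.

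If $\gamma-\mathrm{Id}$ is invertible, every $\gamma_c$ has a fixed point, so $K_\gamma$ is the whole space. The dichotomy holds because $\Gamma$ is countable.
\end{proof}

\begin{remark}
If $c\in\cE_\gamma$ and $u\in A$, the support hyperplane of $D_c$ orthogonal to $u$ meets $\overline{D_c}$ exactly in $\overline C$. So $u$ determines $E$, and distinct translates of $A$ are disjoint. On an orientable surface, $K_\gamma$ is the kernel of the differential of the length of $\gamma$ \cite{GM}, which is non-zero for a simple geodesic. Hence $\cE(\Sigma)$ has measure zero in that case. This is the $C^0$ form of the generic statement in \cite[N.5.2]{notes}.
\end{remark}

\section{From totally geodesic hypersurfaces to edges}\label{s.bending}

Assume now that $\Sigma$ is filled, and let $\cH$ be the set of all lifts to $\HH^n$ of the filling hypersurfaces. It is locally finite, and each of its members has a cocompact stabilizer. By compactness of the unit tangent bundle of $\Sigma$, every sufficiently long geodesic segment crosses a member of $\cH$ at an angle bounded away from $0$. Applying this along a ray, we obtain the following property.
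\begin{itemize}
\item[$(\star)$] Every point of $\partial\HH^n$ lies in arbitrarily small open round caps bounded by members of $\cH$.
\end{itemize}

\subsection{Separability}

Any two points of $\partial\HH^n$ are separated by a member of $\cH$. By \cite{BW}, $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex. By \cite{agol,HW}, its quasiconvex subgroups are therefore closed in the profinite topology. By \cite{min}, so is every product of finitely many quasiconvex subgroups, and hence every translate of such a product. Thus a finite union of such sets which does not contain $1$ is disjoint from some normal subgroup of finite index.

\begin{lemma}\label{l.sep}
Let each of $Y,Y'$ be a member of $\cH$ or the axis of an element of $\Gamma$.
\begin{enumerate}
\item Let $\gamma\in\Gamma$ satisfy $\gamma^kY'\cap Y=\emptyset$ for all $k\in\ZZ$. There is a finite index normal subgroup $N$ such that $gY'\cap Y=\emptyset$ for all $g\in\la\gamma\ra N$.
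\item Let $H\in\cH$. There is a finite index normal subgroup $N$ such that every $g\in N$ with $gH\cap H\neq\emptyset$ preserves $H$ and both of its sides.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizers $\Gamma_Y$ and $\Gamma_{Y'}$ are quasiconvex. Since they act cocompactly on $Y$ and $Y'$, the set $P=\{g:gY'\cap Y\neq\emptyset\}$ is a finite union of double cosets $\Gamma_Yg_i\Gamma_{Y'}$. In (1) we have $1\notin\la\gamma\ra P$, and we choose $N$ disjoint from $\la\gamma\ra P$.

In (2), take $Y=Y'=H$ and let $\Gamma_H^+$ be the stabilizer of the two sides of $H$. Then $P\setminus\Gamma_H^+$ is a finite union of double cosets of $\Gamma_H^+$, and we choose $N$ disjoint from it.
\end{proof}

\subsection{Bending}

We use the bending cocycles of Johnson and Millson \cite{JM}, see also \cite{bonsante,BaF}. The hypersurfaces are allowed to cross. Fix a smooth function $\eta$ which vanishes on $(-\infty,-1]$ and satisfies $\eta(s)+\eta(-s)=1$. For a hyperplane $H$ with unit normal $\nu_H$, the form
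\[
\omega_H=d\big(\eta(\la u,\nu_H\ra)\big)\,\nu_H
\]
does not depend on the sign of $\nu_H$. It is bounded, and supported within distance $1$ of $H$. Let $\Gamma'\subset\Gamma$ have finite index, and let $\cF$ be a finite union of $\Gamma'$-orbits in $\cH$, repetitions being allowed. Then $\sum_{H\in\cF}\omega_H$ represents a class $b\in H^1(\Gamma',\RR^{n,1})$, the \emph{bending class} of $\cF$.

\begin{lemma}\label{l.bend}
Let $\gamma\in\Gamma'\setminus\{1\}$, and suppose that no member of $\cF$ meets the axis $A$ of $\gamma$. Orient each $\nu_H$ away from $A$. Then $b$ is represented by a cocycle with $b(\gamma)=0$ and
\[
\varphi_b(\xi)=\sum_{H\in\cF}\max(0,\la\xi,\nu_H\ra).
\]
\end{lemma}

\begin{proof}
Take $o\in A$ and $F(u)=\sum_H\eta(\la u,\nu_H\ra)\nu_H$. The sum is locally finite. Since $\gamma\nu_H=\nu_{\gamma H}$, we have $F(\gamma u)=\gamma F(u)$, that is, $b(\gamma)=0$.

Let $F_0(u)$ be the sum of the $\nu_H$ with $\la u,\nu_H\ra>0$. Only hyperplanes within distance $1$ of $u$ contribute to $F(u)-F_0(u)$, so $|F(u)-F_0(u)|_u$ is bounded. We may therefore replace $F$ by $F_0$ in the definition of $\varphi_b$. The hyperplanes crossed by the ray from $o$ to $\xi$ are exactly those with $\la\xi,\nu_H\ra>0$, and the formula follows.
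\end{proof}

\begin{prop}\label{p.virtual}
Let $\gamma\in\Gamma\setminus\{1\}$ have axis $A$. There are $H_1,\dots,H_m\in\cH$ and a finite index normal subgroup $N$ with the following properties.
\begin{enumerate}
\item No $gH_j$ with $g\in\la\gamma\ra N$ meets $A$.
\item Put $\cF_0=\{\gamma^kH_j\}$. There is $\mu>0$ such that $\sum_{H\in\cF_0}\max(0,\la\xi,\nu_H\ra)\geq\mu$ for all $\xi\in Z_\gamma$.
\end{enumerate}
In particular, $\cE_\gamma$ is non-empty for the lattice $\la\gamma\ra N$.
\end{prop}

\begin{proof}
By $(\star)$, each point of $\partial\HH^n\setminus\partial A$ lies in an open cap which is bounded by a member $H$ of $\cH$ and whose closure misses $\partial A$. Then $H$ is disjoint from $A$, and the cap is $\{\la\xi,\nu_H\ra>0\}$. Finitely many of these caps cover a compact fundamental domain for $\la\gamma\ra$ in $Z_\gamma$. This defines the $H_j$.

The sum in (2) is positive, lower semicontinuous and $\gamma$-invariant, so it has a positive minimum. Lemma \ref{l.sep}(1) provides $N$. By Lemma \ref{l.bend}, the bending class of the $\la\gamma\ra N$-orbits of the $H_j$ lies in $\cE_\gamma$.
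\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

\subsection*{Open sets of extendible spacetimes}

The direct sum of a non-trivial boost of $\RR^{1,1}$ and $-\mathrm{Id}$ on $\RR^{n-1}$ does not have the eigenvalue $1$. It lies in the identity component of $O^+(n,1)$ if $n$ is odd, and in the other component if $n$ is even. Under the hypothesis of (1), $\Gamma$ meets the relevant component. By the Borel density theorem, the polynomial $\det(g-\mathrm{Id})$ is then non-zero at some $\gamma\in\Gamma$. For the lattice $\la\gamma\ra N$ of Proposition \ref{p.virtual}, the cone $\cE_\gamma$ is non-empty, and it is open by Theorem \ref{t.cones}. This proves (1).

Here are examples for all $n$. Let $\Lambda$ be the group of time orientation preserving automorphisms of $x_1^2+\dots+x_n^2-\sqrt2\,x_0^2$ over $\ZZ[\sqrt2]$, and let $\Lambda(k)$ be its congruence subgroup of level $k$. The group $\Lambda$ is a cocompact lattice. Rational hyperplanes are dense and have cocompact stabilizers, so every torsion-free subgroup of finite index gives a filled manifold. Choose a non-trivial boost $\beta\in\Lambda(4)$ of the $(x_0,x_1)$-plane, and $k\geq2$ with $\beta^2\notin\Lambda(2^k)$. Put
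\[
\gamma=\beta\cdot\mathrm{diag}(1,1,-1,\dots,-1),\qquad\Gamma=\la\gamma\ra\Lambda(2^k).
\]
For even $n$, $\gamma$ reverses orientation. It remains to see that $\Gamma$ is torsion-free. Let $g\equiv\gamma^j \pmod{2^k}$ have finite order, and recall that $\Lambda(4)$ is torsion-free. If $j$ is even, then $g\in\Lambda(4)$, so $g=1$. If $j$ is odd, then $g^2\in\Lambda(4)$, so $g^2=1$ and $\beta^{2j}\in\Lambda(2^k)$. As $\Lambda(4)/\Lambda(2^k)$ is a $2$-group, this contradicts the choice of $k$.

\medskip

We turn to (2), and assume that $n$ is odd. We shall construct covers containing many copies of one closed geodesic, each of which is an edge with a definite probability.

\subsection*{Construction of the covers}

The lattice $\Gamma$ has a neat subgroup of finite index \cite[Theorem 6.11]{rag}. Its elements have no eigenvalue which is a root of unity different from $1$. Applying the argument above to this subgroup, we find $\gamma$ such that no power $\gamma^k$, $k\geq1$, has the eigenvalue $1$. Let $A$, $\cF_0$, $\mu$ and $N$ be as in Proposition \ref{p.virtual}.

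The boundary spheres of the members of $\cF_0$ accumulate only at $\partial A$. By $(\star)$, some $H_0\in\cH$ is therefore disjoint from $A$ and from every member of $\cF_0$. By Lemma \ref{l.sep}, we may shrink $N$ so that two further properties hold:
\begin{itemize}
\item[--] the $N$-translates of $H_0$ miss $A$ and all members of $\cF_0$;
\item[--] $H_0$ projects to an embedded two-sided hypersurface $T$ of $N\backslash\HH^n$.
\end{itemize}

Next we find a finite cover in which some component of the preimage of $T$ is non-separating, following \cite{lub}. Suppose that $T$ separates, so that $N=N_-*_{N_0}N_+$ with $N_0=\pi_1T$. We have $N_0\neq N_\pm$, for otherwise a half-space would miss $NH_0$, against cocompactness. As $N_0$ is separable, there is a finite quotient of $N$ in which the image of $N_0$ is smaller than the images of both $N_\pm$. In the corresponding cover, every complementary piece of the preimage of $T$ has at least two boundary components. The dual graph therefore contains a cycle, as required.

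We obtain a finite index subgroup $\Gamma'\subset N$ and, by intersection with the non-separating component, a surjection $\chi:\Gamma'\to\ZZ$. It vanishes on the stabilizers of $A$ and of all members of $\cF_0$, since these subspaces miss $NH_0$. Put
\[
\Gamma_d=\chi^{-1}(d\ZZ),\qquad\Sigma_d=\Gamma_d\backslash\HH^n .
\]
Let $\delta$ be a positive power of $\gamma$ lying in $\Gamma'$. Then $\delta\in\Gamma_d$ for all $d$, and $Z_\delta=Z_\gamma$. Let $H'_1,\dots,H'_r$ represent the $\la\delta\ra$-orbits in $\cF_0$. Below, $C$ denotes constants independent of $d$.

Let $b_0\in H^1(\Gamma_d,\RR^{n,1})$ be the bending class of the orbits $\Gamma_dH'_1,\dots,\Gamma_dH'_r$, and let $\omega_0$ be the corresponding form. Let $b_i$ and $\omega_i$, $0\leq i<d$, be their images under the deck group $\ZZ/d$. For any class $c$, the map $\delta_c$ has a unique fixed point $p_c$. The function
\[
\Phi_c=\varphi_c-\la p_c,\cdot\ra
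\]
depends only on the class $c$, and is linear in it. By Lemma \ref{l.bend} and Proposition \ref{p.virtual},
\begin{equation}\label{e.signal}
\Phi_{b_0}\geq\mu\quad\text{on }Z_\delta .
\end{equation}

The stabilizer of $H'_l$ in $\Gamma'$ lies in $\ker\chi$. So the $d$ deck translates of $\Gamma_dH'_l$ partition $\Gamma'H'_l$. It follows that $\sum_i|\omega_i|\leq C$ pointwise. By symmetry, $\int_{\Sigma_d}|\omega_i|\leq C\Vol(\Sigma_d)/d\leq C$. The Cauchy--Schwarz inequality now gives, for real numbers $a_i$,
\[
\Big\|\sum_ia_ib_i\Big\|^2\leq\int_{\Sigma_d}\Big(\sum_i|\omega_i|\Big)\Big(\sum_ia_i^2|\omega_i|\Big)\leq C\sum_ia_i^2 .
\]
Thus the Gram matrix $G_{ij}=(b_i,b_j)$ has operator norm at most $C$. In particular $\sum_jG_{ij}^2\leq C^2$ for each $i$, so that
\begin{equation}\label{e.gram}
|G_{ij}|\leq C,\qquad\sum_{i,j}|G_{ij}|\leq Cd^{3/2}.
\end{equation}

\subsection*{Size of a random class}

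Let $c$ be a standard Gaussian vector in $H^1(\Gamma_d,\RR^{n,1})$, and let $\omega$ be its harmonic representative, lifted to $\HH^n$. We claim that
\begin{equation}\label{e.noise}
\EE\sup_{Z_\delta}|\Phi_c|\leq C .
\end{equation}

Harmonic forms satisfy an elliptic system on $\HH^n$ which is invariant under isometries. Hence
\[
\sup_{B(u,1)}|\omega|\leq C\|\omega\|_{L^2(B(u,2))}.
\]
The ball $B(u,2)$ projects to $\Sigma_d$ with bounded multiplicity. So evaluation at $u$ is a linear map of norm at most $C$ on $H^1(\Gamma_d,\RR^{n,1})$, and $\omega(u)$ is a Gaussian vector with bounded covariance. Using the elliptic estimate again, with H\"older's inequality, we get $\EE\sup_{B(u,1)}|\omega|^n\leq C$.

Fix $o\in A$. The ball $B(o,k+1)$ is covered by $Ce^{(n-1)k}$ unit balls, so
\[
\EE\sup_{B(o,k+1)}|\omega|\leq Ce^{(n-1)k/n}.
\]
Choose the primitive $F$ of $\omega$ with $F(o)=0$. Then $p_c=(\mathrm{Id}-\delta)^{-1}F(\delta o)$ is bounded by a constant times the supremum of $|\omega|$ on a fixed ball. Apply \eqref{e.phi} on a compact fundamental domain for $\la\delta\ra$ in $Z_\delta$. We obtain
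\[
\sup_{Z_\delta}|\Phi_c|\leq C\sum_{k\geq0}e^{-k}\sup_{B(o,k+1)}|\omega| .
\]
Taking expectations proves \eqref{e.noise}.

\subsection*{End of the proof}

Let $\cE^\circ$ be the interior of $\cE(\Sigma_d)$. It is invariant under the deck group, and it contains $\cE_\delta$ by Theorem \ref{t.cones}. Fix $K>0$. By \eqref{e.signal}, $c+Kb_0\in\cE_\delta$ as soon as $\sup_{Z_\delta}|\Phi_c|<K\mu$. The deck group acts by isometries, so Markov's inequality and \eqref{e.noise} give
\[
\PP(c+Kb_i\in\cE^\circ)\geq1-\frac C{K\mu}\qquad(0\leq i<d).
\]

We remove the shift by a second moment argument. The law of $c+Kb_i$ has density $L_i=\exp\big(K(c,b_i)-\frac12K^2\|b_i\|^2\big)$ with respect to the law of $c$. These densities satisfy $\EE L_i=1$ and $\EE L_iL_j=e^{K^2G_{ij}}$. For $L=\frac1d\sum_iL_i$, the bounds \eqref{e.gram} yield
\[
\EE(L-1)^2=\frac1{d^2}\sum_{i,j}\big(e^{K^2G_{ij}}-1\big)\leq C_K\,d^{-1/2},
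\]
with $C_K$ independent of $d$. Therefore
\[
\PP(c\in\cE^\circ)\geq\EE\big(L\,\mathbf 1_{\cE^\circ}\big)-\EE|L-1|\geq1-\frac C{K\mu}-C_K^{1/2}d^{-1/4}.
\]
Letting first $d$ and then $K$ tend to infinity, we find that $\PP(c\in\cE^\circ)\to1$. Since $\cE^\circ$ is a cone, this probability is the proportion of the unit sphere contained in $\cE^\circ$. This completes the proof of Theorem \ref{t.main}. \qed

\end{document}
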